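\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\epsilon}
\def\Pr{\mathbb{P}}
\def\gnp{\mathbb{G}_{n,p}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{{\bf A counting proof of the non-planarity of a random subgraph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze and Krivelevich proved that if each edge of a finite graph of minimum
degree $r$ is kept independently with probability $(1+\e)/r$, for a fixed
$\e>0$, then the probability that the result is planar tends to zero as
$r\to\infty$. We give a short, self-contained proof, based on the fact that
there are only exponentially many unlabelled planar graphs of a given order.
The proof also shows that this probability is exponentially small in $r$.
\end{abstract}

\noindent{\bf AMS Classification:} 05C80, 05C10.

\section{Introduction}

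The binomial random graph $\gnp$ ceases to be planar at $p=1/n$. For fixed
$\e>0$, it is planar with high probability (whp) when $p=(1-\e)/n$, and
non-planar whp when $p=(1+\e)/n$. The statement goes back to Erd\H{o}s and
R\'enyi \cite{ER}, and a gap in the proof of its second half was repaired by
{\L}uczak and Wierman \cite{LW}.

Frieze and Krivelevich \cite{FK} showed that the second half depends on nothing
but the minimum degree of the host graph. Given a finite simple graph $G=(V,E)$,
write $G_p$ for the random spanning subgraph that keeps the edges of $G$
independently, each with probability $p$. We give a new proof of their theorem,
in the following form.

\begin{theorem}\label{th1}
For every $\e>0$ there are $\gamma>0$ and $r_0$ such that, if $G$ is a finite
graph of minimum degree $r\ge r_0$ and $p=\frac{1+\e}{r}$, then
$$\Pr(G_p\text{ is planar})\le e^{-\gamma r}.$$
\end{theorem}

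The statement in \cite{FK} has an unspecified $\theta_r\to0$ in place of
$e^{-\gamma r}$. We know of two earlier proofs of that statement: the original
one, and its refinement by Erde, Kang and Krivelevich \cite{EKK}, which yields a
complete minor of order $\Omega(\sqrt{r/\log r})$. Both find a tree in $G_p$
whose vertex set spans many edges of $G$, and then sprinkle these edges.
Non-planarity is deduced in \cite{FK} by removing short cycles and applying
Euler's formula, with separate arguments for vertices of high degree. In
\cite{EKK} it is deduced by cutting the tree into pieces and contracting them.
Either way the tree must have small maximum degree. It is therefore started by
repeated trials and then built layer by layer, with the degrees and the size of
the frontier controlled at every stage.

We keep from \cite{FK} the plan of growing and then sprinkling, but we deduce
non-planarity from a union bound over planar graphs. This needs no information
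about degrees, cycles or layers. As a result the growth becomes a single search,
run in any order until it stops. We analyse the search through its sequence of
coin tosses, a device due to Krivelevich and Sudakov \cite{KSu}; see also the
account in the introduction of \cite{CMW}. A linear surplus of edges is also
obtained by sprinkling in the work of Krivelevich and Samotij \cite{KSa} on long
cycles. Counting is a familiar way of showing that a sparse random graph avoids a
class with few members, but we have not seen it applied to this problem.

\section{Proof of Theorem \ref{th1}}

Apart from the fact that a planar graph on $t$ vertices has at most $3t$ edges,
planarity enters only through the following classical bound. We include the
proof, which is Tur\'an's encoding \cite{T}.

\begin{lemma}\label{lem1}
Up to isomorphism, there are at most $2^{15t}$ planar graphs on $t\ge3$ vertices.
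\end{lemma}

\begin{proof}
Every such graph is a spanning subgraph of a plane triangulation, which is
connected and has $3t-6$ edges. A triangulation has fewer than $2^{3t}$ spanning
subgraphs, so it suffices to show that there are at most $4^{6t}$ triangulations.

Take a spanning tree of the triangulation, thicken it slightly to a disc, and
walk once round the boundary of the disc. The walk runs alongside each tree edge
twice; write \texttt{(} the first time and \texttt{)} the second. It crosses each
other edge twice, once near each end; write \texttt{[} the first time and
\texttt{]} the second. This gives a word of length $6t-12$ in four symbols.

The round brackets determine the tree, since \texttt{(} is a move to a new child
and \texttt{)} is a return to the parent. They also determine the vertex at which
each square bracket is written. Outside the disc the non-tree edges are disjoint
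curves, so the ends of two of them cannot alternate along the boundary. Hence
these edges correspond to the matching pairs of square brackets, and the word
determines the triangulation up to isomorphism.
\end{proof}

\subsection{Proof outline}

The idea is easiest to see in $\gnp$ with $p=(1+\e)/n$. By Lemma \ref{lem1},
$K_n$ has at most $(2^{15}n)^t$ planar subgraphs on $t$ vertices. For fixed $c>0$,
the expected number of those that have at least $(1+c)t$ edges and lie in $\gnp$
is at most $(2^{15}np^{1+c})^t=(O(n^{-c}))^t$. So whp there are none, for any
$t\ge3$. But for small enough $c$ the giant component whp has at least $1+c$
edges per vertex, and then it cannot be planar.

In a general graph we replace the $n$ choices for a vertex by $r$ choices, by
counting only subgraphs that can be traced out from a fixed set of roots along
$r$ designated edges at each vertex. Section \ref{count} shows that $G_p$ is
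unlikely to contain a planar subgraph of this kind with at least $1+c$ edges per
vertex. Sections \ref{grow} and \ref{sprinkle} construct a subgraph of this kind
with that many edges, to play the part of the giant component.

\subsection{Counting rooted subgraphs}\label{count}

Since $\Pr(G_p\text{ is planar})$ is non-increasing in $p$, we may assume that
$\e\le1$. Put
$$\delta=\frac{\e}{4},\qquad c=\frac{\delta^2}{12},\qquad k=\lfloor c\delta r\rfloor .$$
Throughout, $r$ is sufficiently large in terms of $\e$; in particular
$3\le k\le r$. Constants implied by $\Omega(\cdot)$ depend only on $\e$.

\medskip
\noindent{\bf Notation:} Fix a set $R\subseteq V$ of $k$ \emph{roots}. For each
$v\in V$ fix a set $N(v)$ of exactly $r$ neighbours of $v$, and call the ordered
pairs $(v,w)$ with $w\in N(v)$ \emph{arcs}. A forest $F\subseteq G$ is
\emph{rooted} if $R\subseteq V(F)$, each component of $F$ contains exactly one
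root, and each edge of $F$, directed away from the root of its component, is an
arc. A subgraph of $G$ is \emph{rooted} if it has a rooted spanning forest. A
graph on $t$ vertices is \emph{heavy} if it has at least $(1+c)t$ edges.

\begin{lemma}\label{lem2}
The probability that $G_p$ contains a heavy rooted planar subgraph is
$e^{-\Omega(r)}$.
\end{lemma}

\begin{proof}
We count the rooted planar subgraphs $H$ of $G$ on $t$ vertices, where
necessarily $t\ge k$. Fix one planar graph from each isomorphism class. Then $H$
is the image of one of these graphs, $P$ say, under an injection
$\phi:V(P)\to V$. There are at most $2^{15t}$ choices for $P$, at most $2^t$ for
the set $\phi^{-1}(R)$, and at most $2^{3t}$ for the set of edges of $P$ that is
mapped onto a rooted spanning forest of $H$.

Now choose $\phi$ one vertex at a time, starting with $\phi^{-1}(R)$ and moving
outwards along the forest. A vertex of $\phi^{-1}(R)$ has at most $k\le r$
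possible images. Any other vertex has a parent $u$ that is already placed, and
must be mapped into $N(\phi(u))$, so it too has at most $r$ possible images. Thus
there are at most $(2^{19}r)^t$ subgraphs $H$.

If $H$ is heavy, then $\Pr(H\subseteq G_p)\le(2/r)^{(1+c)t}\le(4r^{-1-c})^t$. The
probability in the lemma is therefore at most
\[
\sum_{t\ge k}\left(2^{21}r^{-c}\right)^t\le\sum_{t\ge k}2^{-t}=e^{-\Omega(r)}.\qedhere
\]
\end{proof}

It remains to show that $G_p$ contains a heavy rooted subgraph with probability
$1-e^{-\Omega(r)}$. Let $p_1=(1+3\delta)/r$ and define $p_2$ by
$(1-p_1)(1-p_2)=1-p$, so that $p_2\ge p-p_1=\delta/r$. We generate $G_p$ as the
union of independent copies $G_1$ of $G_{p_1}$ and $G_2$ of $G_{p_2}$. We will
twice use the Chernoff bound: if $Y$ is binomial with mean $\mu$ and $0<\eta<1$,
then
\begin{equation}\label{chernoff}
\Pr\bigl(Y\le(1-\eta)\mu\bigr)\le e^{-\eta^2\mu/2}.
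\end{equation}

\subsection{Forest growth}\label{grow}

Start with the forest $F$ that has vertex set $S=R$ and no edges. As long as
there is an arc $(v,w)$ with $v\in S$ and $w\notin S$ whose edge $vw$ has not been
tested, take the first such arc in some fixed order and test whether $vw\in G_1$.
If it is, add $w$ to $S$ and $vw$ to $F$. Since $G$ is finite, the search stops.
From now on $F$ and $S$ denote the final forest and its vertex set, and $t=|S|$.
The forest $F$ is rooted and has $t-k$ edges, one for each successful test. Let
$e(S)$ be the number of edges of $G$ with both ends in $S$.

\begin{lemma}\label{lem3}
With probability $1-e^{-\Omega(r)}$ we have $e(S)\ge\delta rt/2$.
\end{lemma}

\begin{proof}
No edge is tested twice, so we may take the answer to the $i$th test to be $X_i$,
where $X_1,X_2,\ldots$ is an infinite sequence of independent Bernoulli variables
with mean $p_1$. For an integer $s\ge k$, let $Y_s$ be the sum of the first
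$\lceil(1-\delta)rs\rceil$ of them. As $\delta\le1/4$, the mean of $Y_s$ is at
least $(1-\delta)(1+3\delta)s\ge(1+\delta)s$. Hence \eqref{chernoff} with
$\eta=\delta/2$ gives
$$\Pr(Y_s\le s\text{ for some }s\ge k)\le\sum_{s\ge k}e^{-\delta^2s/8}=e^{-\Omega(r)}.$$

Suppose that $Y_s>s$ for all $s\ge k$, and so in particular $Y_t>t$. The search
had only $t-k$ successes, so it made fewer than $(1-\delta)rt$ tests. The arcs
from $S$ to $V\setminus S$ lie on distinct edges, and all these edges were tested,
because the search has stopped. Exactly $rt$ arcs start in $S$, so more than
$\delta rt$ of them also end in $S$. Each edge carries at most two arcs, and the
lemma follows.
\end{proof}

\subsection{Sprinkling}\label{sprinkle}

Condition on any $G_1$ for which $e(S)\ge\delta rt/2$. Since $e(S)\le t^2/2$, we
have $t\ge\delta r$, and therefore $k\le ct$.

At least $\delta rt/2-t\ge\delta rt/3$ edges of $G$ inside $S$ do not belong to
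$F$. The number of them that lie in $G_2$ is binomial with mean at least
$\delta^2t/3=4ct$. By \eqref{chernoff} with $\eta=1/2$, this number is at least
$2ct$ except with probability at most $e^{-ct/2}\le e^{-k/2}=e^{-\Omega(r)}$.
Adding these edges to $F$ gives a rooted subgraph of $G_p$ with $t$ vertices and
at least
$$t-k+2ct\ge(1+c)t$$
edges.

Together with Lemma \ref{lem3}, this shows that $G_p$ contains a heavy rooted
subgraph with probability $1-e^{-\Omega(r)}$. By Lemma \ref{lem2}, with
probability $1-e^{-\Omega(r)}$ every heavy rooted subgraph of $G_p$ is
non-planar. When both events occur $G_p$ is non-planar, and Theorem \ref{th1} is
proved. \qed

\section{Concluding remarks}

The bound in Theorem \ref{th1} is best possible apart from the value of $\gamma$.
If $G=K_{r+1}$, then $G_p$ has no edges at all with probability
$(1-p)^{\binom{r+1}{2}}=e^{-O(r)}$.

It is noted in \cite{FK} that $G_p$ whp contains a $K_h$ minor for every fixed
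$h$. Our proof gives this too, if Lemma \ref{lem1} is replaced by the theorem of
Norine, Seymour, Thomas and Wollan \cite{NSTW} that, for some $C=C(h)$, at most
$C^tt!$ graphs on the vertex set $\{1,\ldots,t\}$ have no $K_h$ minor. Indeed, by
discarding edges outside $F$ we may assume that our heavy rooted subgraph has at
most $2t$ edges. In the proof of Lemma \ref{lem2}, let $P$ range over the
$K_h$-minor-free graphs on $\{1,\ldots,t\}$ with at most $2t$ edges. Each $H$ now
arises from $t!$ pairs $(P,\phi)$, so there are at most $(8Cr)^t$ subgraphs $H$,
and the rest of the proof is unchanged once $r$ is large in terms of $\e$ and
$h$. We do not recover the bound $\Omega(\sqrt{r/\log r})$ of \cite{EKK} on the
order of the largest complete minor.

\end{document}
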